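\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\UcatD}{\dot{\mathcal U}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cp}{\mathrm{cup}}
\newcommand{\ca}{\mathrm{cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The center of a categorified quantum group]{The Drinfeld center of a categorified quantum group is a category of current algebra modules}
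\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Drinfeld center of the modules over the categorified quantum group of a simply-laced simple Lie algebra $\g$. The admissible central modules, which include all finitely generated ones, form a category equivalent to that of graded $\g[t]$-modules whose degrees grow superlinearly in the weight. As an application we answer a question of Beliakova and Lauda about the braiding. It is symmetric on finitely generated central modules, its square is unipotent on bounded central complexes, and it is not symmetric on bounded central complexes over categorified quantum $\slt$.
\end{abstract}

\maketitle

The 2-category $\UcatD$ of Lauda, Khovanov and Rouquier \cite{Lau,KL,Rou} categorifies the idempotented quantum group of a Lie algebra $\g$. Universal knot invariants take values in the center of the quantum group, so their categorification should take values in a Drinfeld center of $\UcatD$. Beliakova, Khovanov and Lauda \cite{BKL} constructed a central complex that lifts the Casimir element of quantum $\slt$. Beliakova and Lauda \cite{BL} then presented $\UcatD(\slt)$ as an inverse limit of flag 2-categories. They proposed this as a tool for studying the center of the complexes over $\UcatD$, and asked whether that center has a non-trivial braiding. To our knowledge the center has not been described as a category, even for $\slt$.

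In this article we describe it for every $\g$ of type ADE. We work with modules over $\UcatD$, that is, with linear presheaves on its Hom categories. The cohomology of a central complex consists of central modules. Evaluating a central module $X=(X_\lambda)$ on the identity 1-morphisms gives a space
\[
 M(X)=\bigoplus_\lambda X_\lambda(\one_\lambda),
\]
on which the current algebra $\g[t]$ acts by encircling with dotted loops. Our main result (Theorem~\ref{thm_main}) is that $M$ is an equivalence of categories
\[
 \left\{\begin{array}{c}\text{admissible central}\\ \text{$\UcatD$-modules}\end{array}\right\}
 \ \xrightarrow{\ \sim\ }\
 \left\{\begin{array}{c}\text{graded $\g[t]$-modules}\\ \text{of superlinear growth}\end{array}\right\}.
\]
Admissibility is a continuity condition which does not involve the central structure. It holds for all finitely generated modules and for the cohomology of all bounded complexes. For $\slt$ it holds for every central module whose grading is bounded below (Proposition~\ref{prop_adm}). In particular every finite-dimensional graded $\g[t]$-module comes from a unique admissible central module, and the simple ones are indexed, up to shift, by dominant weights.

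Thus every bounded central complex has a sequence of $\g[t]$-modules attached to it. These modules detect homotopy equivalences and determine the class of the complex in the center of the quantum group (Corollary~\ref{cor_class}). The same analysis answers the question of \cite{BL}. The braiding is symmetric on finitely generated central modules (Theorem~\ref{thm_sym}), and its square is unipotent on all bounded central complexes (Theorem~\ref{thm_unip}). It is nevertheless non-trivial: the double braiding of the Casimir complex with an explicit two-term central complex has infinite order (Theorem~\ref{thm_nontrivial}).

The proof starts from three known ingredients. The first is Ocneanu's principle that a Drinfeld center is the category of modules over a tube category; see \cite{Lan} for a version without semisimplicity. The second is the annular evaluation algorithm, introduced in type A by Queffelec and Rose \cite{QR}. The third is the identification of the trace of $\UcatD$ with the current algebra by Beliakova, Habiro, Lauda and Webster \cite{BHLW1}, see also \cite{SVV}. The action of $\g[t]$ on $M(X)$ for the unit object $X$ already appears in \cite{BHLW1}. The closest result for Soergel bimodules is the computation of their derived horizontal trace in \cite{GHW}, where the center is left open.

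The difficulty is that annular evaluation does not terminate in $\UcatD$. Following the inverse limit point of view of \cite{BL}, we pass to quotients with finitely many weights, where it does terminate. We compute the traces of these quotients (Proposition~\ref{prop_trace}) and control the limit by degree estimates.

We note three limitations. We classify central modules, and not central complexes up to isomorphism. In higher rank we do not know whether boundedness below implies admissibility. In higher rank our example of a non-symmetric braiding uses a complex that is only bounded above.

\section{The 2-category $\UcatD$}

\subsection{Conventions}
We work over $\C$. Let $\g$ be simple of type ADE, with weight lattice $P$, root lattice $Q$, positive cone $Q^+$ and Weyl group $W$. We normalize $(\alpha_i,\alpha_i)=2$ and write $\lambda_i=(\lambda,\alpha_i)$ and $|\lambda|^2=(\lambda,\lambda)$. The irreducible $\g$-module of highest weight $\Lambda$ is $V(\Lambda)$.

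The objects of $\UcatD$ are the weights. A \emph{word} is a composite of the 1-morphisms $\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\F_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. Every 1-morphism is a summand of a finite sum of shifted words. We write $\HOM(u,v)$ for the graded space of 2-morphisms, with $\HOM(u,v\la k\ra)_d=\HOM(u,v)_{d-k}$. Horizontal composition is written as juxtaposition and vertical composition as $\circ$. We use the following known facts.

\smallskip\noindent
(U1) \emph{Duality} \cite{KL,BHLW2}. For a word $w\colon\lambda\to\mu$, let $w^*$ be the reversed word with $\E$ and $\F$ exchanged. Cups and caps make $w^*$ both left and right adjoint to $w$, and the two mates of any 2-morphism agree. Put $\kappa=(|\mu|^2-|\lambda|^2)/2$. The cup and cap between $\one_\lambda$ and $w^*w$ have degree $\kappa$, and those between $\one_\mu$ and $ww^*$ have degree $-\kappa$.

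\smallskip\noindent
(U2) \emph{Commutation} \cite{KL,KLMS}. We have $\E_i\F_j\cong\F_j\E_i$ for $i\ne j$. If $n=\lambda_i\ge0$, then
\begin{equation}\label{eq_EF}
 \E_i^{(b)}\F_i^{(b)}\one_\lambda\cong\bigoplus_{a=0}^{b}\big(\F_i^{(a)}\E_i^{(a)}\one_\lambda\big)^{\oplus\qbin{n}{b-a}} .
\end{equation}
If $n=-\lambda_i\ge0$, the same holds with $\E$ and $\F$ exchanged. For $0\le s\le n$ the extreme terms of the quantum binomial $\qbin ns$ are $q^{\pm s(n-s)}$.

\smallskip\noindent
(U3) \emph{Degree bound.} For every $\ell$ there is a constant $C$ such that $\HOM(v,\one_\lambda)$ lies in degrees $\ge-C(|\lambda|+1)$ for all $\lambda$ and all words $v\colon\lambda\to\lambda$ of length at most $\ell$. Indeed, by the spanning theorem of \cite{KL}, this space is spanned by diagrams with boundedly many caps and crossings, decorated by dots and by bubbles of non-negative degree.

\smallskip\noindent
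(U4) \emph{Trace} \cite[Theorems A and B]{BHLW1}. Let $A$ be the quotient of $\bigoplus_w\END(w)$ by the span of all $f\circ g-g\circ f$, with product given by horizontal composition. Then $A$ is the idempotented enveloping algebra of $\g[t]$, graded by $\deg t=2$. Its idempotent $1_\lambda$ is the class of $\id_{\one_\lambda}$. For dominant $\Lambda$, the deformed cyclotomic KLR algebras give a 2-representation supported on the weights of $V(\Lambda)$. As an $A$-module, the trace of this 2-representation is the global Weyl module of highest weight $\Lambda$.

\subsection{Central modules}
A \emph{module} on $\UcatD(\lambda,\mu)$ is a contravariant graded linear functor $X$ to graded vector spaces. We write $x\cdot f$ for $X(f)(x)$. A 1-morphism $v$ is identified with the module $\HOM(-,v)$, so elements of $X(u)$ are maps $u\to X$. A module is \emph{finitely generated} if it is a quotient of a 1-morphism. It is \emph{bounded below} if each graded space $X(u)$ is bounded below.

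Horizontal composition extends to modules by requiring it to preserve colimits in each variable. Let $X_\lambda$ and $X_\mu$ be modules on $\UcatD(\lambda,\lambda)$ and $\UcatD(\mu,\mu)$. For a word $w\colon\lambda\to\mu$, (U1) gives
\begin{equation}\label{eq_adj}
 (wX_\lambda)(u)_d\cong X_\lambda(w^*u)_{d+\kappa},\qquad
 (X_\mu w)(u)_d\cong X_\mu(uw^*)_{d-\kappa}.
\end{equation}
In particular, composition with a 1-morphism is exact.

\begin{defn}
A \emph{central module} $X$ is a family of modules $X_\lambda$ on $\UcatD(\lambda,\lambda)$, for $\lambda\in P$, with degree zero isomorphisms
\[
 c^X_w\colon wX_\lambda\to X_\mu w\qquad(w\colon\lambda\to\mu).
\]
These are required to be natural for 2-morphisms of all degrees and to satisfy $c^X_{ww'}=(c^X_w\,w')\circ(w\,c^X_{w'})$. Morphisms are families of degree zero maps commuting with the $c_w$.
\end{defn}

The half-braiding $c^X$ extends uniquely, by colimits, from 1-morphisms to all modules. So central modules form the Drinfeld center of the graded 2-category of modules. This is an abelian braided monoidal category, with unit $\one=(\one_\lambda)$ and braiding $\beta=c^X_Y\colon YX\to XY$. We write $\beta^2=c^Y_X\circ c^X_Y$.

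The \emph{base} of a 1-morphism $u\colon\lambda\to\lambda$ is $\lambda$. For a central module $X$ we write
\[
 X(u):=X_\lambda(u)\quad\text{with all degrees raised by }\lfloor|\lambda|^2\rfloor .
\]
With this normalization, \eqref{eq_adj} turns $c^X_w$ into degree zero isomorphisms
\begin{equation}\label{eq_cyc}
 X(w^*u)\to X(uw^*).
\end{equation}

\section{The annular category}

\subsection{Central modules as annular modules}
Let $\T$ be the horizontal trace of $\UcatD$ \cite{BHLZ}, with finite direct sums adjoined. Its objects are the 1-endomorphisms. Let $u$ have base $\lambda$ and let $v$ have base $\mu$. The graded space $\T(u,v)$ is spanned by symbols $[w,f]$, linear in $f$, where $w\colon\lambda\to\mu$ and $f\in\HOM(wu,vw)$. The relations are
\begin{equation}\label{eq_coend}
 [w,(vg)\circ f]=[w',f\circ(gu)]\qquad(g\colon w'\to w,\ \ f\colon wu\to vw'),
\end{equation}
and composition is $[w',f']\circ[w,f]=[w'w,(f'w)\circ(w'f)]$. A 2-morphism $f$ of $\UcatD(\lambda,\lambda)$ gives the morphism $[\one_\lambda,f]$. By definition
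\[
 \bigoplus_{\lambda,\mu}\T(\one_\lambda,\one_\mu)=A .
\]
For $a\colon\lambda\to\mu$ and $b\colon\mu\to\lambda$ define the \emph{rotation} $\sigma_{a,b}=[a,\id]\colon ba\to ab$. The zigzag identity gives
\begin{equation}\label{eq_factor}
 [w,f]=(\ca\,v)\circ\sigma_{w,w^*v}\circ(w^*f)\circ(\cp\,u).
\end{equation}

\begin{lem}\label{lem_tube}
Central modules are the same as contravariant graded linear functors from $\T$ to graded vector spaces.
\end{lem}

\begin{proof}
Since $\UcatD$ has duals, its horizontal trace is its affinization \cite{MS}. This means that $\T$ is obtained from the categories $\UcatD(\lambda,\lambda)$ by adjoining invertible morphisms $\sigma_{a,b}$, subject only to naturality in $a$ and $b$ and to
\[
 \sigma_{aa',b}=\sigma_{a,a'b}\circ\sigma_{a',ba}.
\]
The identification is given by \eqref{eq_factor} and preserves degrees. Let $\sigma_{w^*,u}$ act by \eqref{eq_cyc}. Naturality in $u$ says that $c_w$ is a map of modules. Naturality in $w^*$ is the naturality of $c_w$, because the two mates of a 2-morphism agree. The displayed relation is the formula for $c_{ww'}$.
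\end{proof}

It follows that $M(X)=\bigoplus_\lambda X(\one_\lambda)$ is a graded right $A$-module. We identify right $A$-modules with $\g[t]$-modules that are sums of weight spaces $M_\lambda$, $\lambda\in P$, by the anti-involution exchanging $e_it^r$ and $f_it^r$. All $\g[t]$-modules below are of this kind. The functor $M$ is exact.

\subsection{Annular evaluation}
Part (a) of the next lemma is the algorithm of \cite{QR}, stopped at a finite stage and with the grading shifts recorded. Throughout, $N$ is a non-negative integer.

\begin{lem}\label{lem_eval}
(a) For every $\ell$ there is a constant $C_\ell$ with the following property. For every $N$, a word $u$ of length at most $\ell$ with base $\lambda$ is a retract in $\T$ of a finite sum of objects
\begin{itemize}
\item $\one_\nu\la k\ra$ with $|\nu|\le N$, and
\item $v\la k\ra$, where $v$ is a word of length at most $\ell$ whose base $\nu$ has $|\nu|>N$.
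\end{itemize}
In both cases $\nu\in\lambda+Q^+$ and $|k|\le C_\ell(N+1)$.

(b) An object with base $\mu$ is a retract in $\T$ of an object whose base is the dominant weight in $W\mu$.
\end{lem}

\begin{proof}
(a) We use induction on $\ell$. There is nothing to prove if $u$ is empty or $|\lambda|>N$. Otherwise let $\mathbf E$ and $\mathbf F$ be the subwords of $u$ formed by its letters $\E$ and by its letters $\F$. Let $\gamma\in Q^+\setminus\{0\}$ be the weight of $\mathbf E$. Move the letters $\E$ to the right using (U2). This makes $u$ a summand of the sum of $\mathbf F\mathbf E\one_\lambda$ and of shifted shorter words with base $\lambda$. All weights met have norm at most $N+\sqrt2\,\ell$, so the shifts are $O(N+1)$.

Rotation gives $\mathbf F\mathbf E\one_\lambda\cong\mathbf E\mathbf F\one_{\lambda+\gamma}$. If $|\lambda+\gamma|>N$ we stop. If not, we apply the previous step to $\mathbf E\mathbf F\one_{\lambda+\gamma}$, and continue until $|\lambda+r\gamma|>N$. The word of full length is never shifted, so the shifts do not accumulate. The induction hypothesis applies to the shorter words.

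(b) Let $u$ have base $\mu$ with $\mu_i=-n<0$. By (U2), $\one_\mu$ is a summand of $\F_i^{(n)}\E_i^{(n)}\one_\mu$. So $u$ is a retract of $u\F_i^{(n)}\E_i^{(n)}\cong\E_i^{(n)}u\F_i^{(n)}$, which has base $s_i\mu$. Now repeat.
\end{proof}

We will combine (a) and (b) by means of the inequality
\begin{equation}\label{eq_norm}
 |\nu|\ge|\lambda|\qquad\text{for $\lambda$ dominant and $\nu\in\lambda+Q^+$.}
\end{equation}

\subsection{The truncations and their traces}
We use three ideals.
\begin{itemize}
\item $I_N\subset\UcatD$ is spanned by the 2-morphisms that factor through some $w\one_\nu w'$ with $|\nu|>N$.
\item $J_N\subset\T$ is spanned by the morphisms that factor through an object whose base $\nu$ has $|\nu|>N$.
\item $K_N\subset A$ is generated by the idempotents $1_\nu$ with $|\nu|>N$.
\end{itemize}
The quotients $\UcatD/I_N$ take the place of the flag 2-categories of \cite{BL}. For a central module $X$ we have
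\begin{equation}\label{eq_IJ}
 XI_N=XJ_N .
\end{equation}
Indeed, $w\one_\nu w'$ is isomorphic in $\T$ to $w'w\one_\nu$, which gives one inclusion. The other follows from \eqref{eq_factor}, since $w^*vw$ passes through the base of $v$.

An endomorphism of $w\one_\nu w'$ need not be a sum of horizontal composites of endomorphisms of $w$ and $w'$. For this reason the next statement is not formal.

\begin{prop}\label{prop_trace}
We have $A\cap J_N=K_N$.
\end{prop}

\begin{proof}
Clearly $K_N\subset A\cap J_N$. Let $v$ be an object whose base has norm $>N$, and let $N'$ be arbitrary. By Lemma~\ref{lem_eval} and \eqref{eq_norm}, $\id_v$ is congruent modulo $J_{N'}$ to a sum of morphisms through objects $\one_\nu$ with $|\nu|>N$. Hence
\begin{equation}\label{eq_approx}
 A\cap J_N\subset K_N+(A\cap J_{N'})\qquad\text{for all }N'.
\end{equation}

We claim that every finite-dimensional graded left $A$-module $R$ is killed by $A\cap J_{N'}$ for some $N'$. An element of $A\cap J_{N'}$ is a sum of classes of endomorphisms of 1-morphisms that pass through a weight of norm $>N'$. If $|\Lambda|\le N'$, these 1-morphisms act by zero on the 2-representation in (U4). So $A\cap J_{N'}$ kills the global Weyl module of highest weight $\Lambda$. It therefore kills every finite-dimensional irreducible $\g[t]$-module of highest weight $\Lambda$, graded or not, since each is a quotient of the global Weyl module.

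Let $V$ be a faithful representation of the simply connected group $G$ of $\g$, and fix $n$. For distinct points $z_1,\dots,z_n\in\C$, the product of evaluation modules $V(z_1)\otimes\dots\otimes V(z_n)$ is semisimple, and its weights do not depend on the points. For $N'$ large, $A\cap J_{N'}$ kills all of these modules. The algebra $A$ acts on
\[
 (V\otimes\C[t])^{\otimes n}=V^{\otimes n}\otimes\C[z_1,\dots,z_n]
\]
by matrices of polynomials. By Zariski density $A\cap J_{N'}$ kills this module. It then kills the quotient $V_r^{\otimes n}$, where $V_r=V\otimes\C[t]/(t^r)$.

Since $R$ is graded and finite-dimensional, $t\g[t]$ acts nilpotently on it and $t^r\g[t]$ acts by zero for some $r$. So $R$ is a rational representation of $H=G(\C[t]/(t^r))$. The group $H$ is a closed subgroup of $SL(V_r)$, so its coordinate ring is generated by the matrix coefficients of $V_r$. Hence $R$ is a subquotient of a finite sum of tensor powers of $V_r$. This proves the claim.

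Now let $R$ be the quotient of $(A/K_N)1_\lambda$ by its elements of degree $>d$. Its weights are bounded, so the $\g$-submodule generated by $1_\lambda$ is finite-dimensional. By the PBW theorem $R$ is finite-dimensional. The claim and \eqref{eq_approx} show that $A\cap J_N$ kills $R$. As $\lambda$ and $d$ are arbitrary, $A\cap J_N\subset K_N$.
\end{proof}

\section{The center as an inverse limit}

\subsection{The center of a truncation}
We say that a central module $X$ has \emph{level $N$} if $X_\nu=0$ for $|\nu|>N$. Equivalently $XJ_N=0$. By \eqref{eq_IJ} these are the central modules of $\UcatD/I_N$.

\begin{thm}\label{thm_level}
The functor $M$ is an equivalence from central modules of level $N$ to graded $\g[t]$-modules all of whose weights have norm at most $N$. If $X$ has level $N$ and $M(X)$ lies in degrees $\ge d$, then $X(u)$ lies in degrees $\ge d-C_\ell(N+1)$ for every word $u$ of length at most $\ell$.
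\end{thm}

\begin{proof}
By Lemma~\ref{lem_tube}, central modules of level $N$ are modules over $\T/J_N$. By Lemma~\ref{lem_eval}(a), every object of $\T/J_N$ is a retract of a finite sum of objects $\one_\nu\la k\ra$. So restriction to the full subcategory on the $\one_\nu$ is an equivalence of categories of graded modules. By Proposition~\ref{prop_trace} this subcategory is $A/K_N$. The estimate follows from the bound on $k$.
\end{proof}

\subsection{Growth}
\begin{defn}
A graded $\g[t]$-module $M$ has \emph{superlinear growth} if for every $s>0$ there is a constant $C$ such that each $M_\mu$ lies in degrees $\ge s|\mu|-C$.
\end{defn}

For such $M$, let $\delta(N)\in\Z\cup\{\infty\}$ be the lowest degree that occurs in some $M_\mu$ with $|\mu|>N$. Since $A$ is non-negatively graded,
\begin{equation}\label{eq_delta}
 MK_N\text{ lies in degrees }\ge\delta(N),\qquad\text{and}\qquad\delta(N)/N\to\infty .
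\end{equation}

\begin{lem}\label{lem_growth}
If a central module $X$ is bounded below, then $M=M(X)$ has superlinear growth.
\end{lem}

\begin{proof}
Let $\lambda_i\ge0$ and $0\le a<b$. Rotation identifies $\F_i^{(b)}\E_i^{(b)}\one_\lambda$ with $\E_i^{(b)}\F_i^{(b)}\one_{\lambda+b\alpha_i}$. By \eqref{eq_EF} the latter has the unshifted summand $\F_i^{(b)}\E_i^{(b)}\one_{\lambda+b\alpha_i}$, so we can iterate. For every $r\ge1$ and $\nu=\lambda+rb\alpha_i$ we find that $\F_i^{(b)}\E_i^{(b)}\one_\lambda$ has the retracts
\[
 \F_i^{(a)}\E_i^{(a)}\one_\nu\big\la\pm(b-a)(\nu_i-b+a)\big\ra .
\]
The space $X(\F_i^{(b)}\E_i^{(b)}\one_\lambda)$ is bounded below. So there is a constant $C$, independent of $r$, such that
\begin{equation}\label{eq_ray}
 X(\F_i^{(a)}\E_i^{(a)}\one_\nu)\text{ lies in degrees }\ge(b-a)(\nu_i-b+a)-C .
\end{equation}

Take $a=0$ and $b=1$, and use also the version with $\E$ and $\F$ exchanged. This shows that the degree $d$ part of $M$ has finitely many weights on each $\alpha_i$-string. It is therefore a direct sum of finite-dimensional $\g$-modules.

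Since $W$ acts irreducibly and non-trivially on $P\otimes\mathbb R$, compactness gives $c>0$ such that the convex hull of $W\mu$ contains the ball of radius $c|\mu|$ for every $\mu$. Suppose $M_\mu$ is non-zero in degree $d$. Then so is $M_\nu$, for every $\nu\in\mu+Q$ with $|\nu|\le c|\mu|$.

Fix $i$ and $b$, and fix a dominant weight $\lambda$ in each of the finitely many cosets of $Q$. For $\mu\in\lambda+Q$ put $r=\lfloor(c|\mu|-|\lambda|)/(\sqrt2\,b)\rfloor$. Then $r\ge1$ for all but finitely many $\mu$. For these $\mu$, \eqref{eq_ray} with $a=0$ gives
\[
 d\ge2b^2r-b^2-C\ge\sqrt2\,bc\,|\mu|-C'.
\]
The remaining $M_\mu$ are bounded below, and $b$ is arbitrary.
\end{proof}

\subsection{Admissible modules}
\begin{defn}
A module $X$ is \emph{admissible} if it is bounded below and if, for every $u$ and $d$, we have $(XI_N)(u)_d=0$ for all large $N$. A central module is admissible if its components are.
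\end{defn}

Thus an admissible module is the inverse limit of the quotients $X/XI_N$, and this system stabilizes on each $X(u)_d$. Admissibility passes to finite sums, submodules and quotients.

\begin{lem}\label{lem_crit}
Let $X$ be a central module. Suppose that for all $\lambda$, $\ell$ and $s$ there is a constant $C$ such that $X(v)$ lies in degrees $\ge s|\nu|-C$ for every word $v$ of length at most $\ell$ with base $\nu\in\lambda+Q^+$. Then $X$ is admissible.
\end{lem}

\begin{proof}
The module $X$ is bounded below, so $M=M(X)$ has superlinear growth. Fix a degree $d$ and a word $u$ of length $\ell$ with base $\lambda$. Apply Lemma~\ref{lem_eval}(a) with $N$ large, and the hypothesis with $s=C_\ell+1$. The objects $v\la k\ra$ of the second kind then satisfy $X(v\la k\ra)_d=0$. So there are finitely many homogeneous morphisms $p_r\colon u\to\one_{\nu_r}$ and $\iota_r\colon\one_{\nu_r}\to u$, with $\nu_r\in\lambda+Q^+$, such that
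\begin{equation}\label{eq_resol}
 x=\sum_r(x\cdot\iota_r)\cdot p_r\qquad\text{for all }x\in X(u)_d .
\end{equation}

Combine this with Lemma~\ref{lem_eval}(b) and \eqref{eq_norm}. For any object $v$ with base $\mu$, we see that $X(v)$ is spanned by the images of the $M_\nu$ with $|\nu|\ge|\mu|$. Hence $M(XJ_N)=MK_N$ for every $N$. If $x\in(XJ_N)(u)_d$ and $N$ is large, then each $x\cdot\iota_r$ vanishes by \eqref{eq_delta}. So $x=0$ by \eqref{eq_resol}.
\end{proof}

\begin{prop}\label{prop_adm}
(a) Every subquotient of a finitely generated module on $\UcatD(\lambda,\lambda)$ is admissible.

(b) For $\g=\slt$, every central module that is bounded below is admissible.
\end{prop}

\begin{proof}
(a) By (U3), if $v$ is a word of bounded length with base $\nu$, then $\one(v)$ lies in degrees $\ge\lfloor|\nu|^2\rfloor-C(|\nu|+1)$. So $\one$ is admissible by Lemma~\ref{lem_crit}. The isomorphism $\HOM(u,v)\cong\HOM(v^*u,\one_\lambda)$ preserves $I_N$. Hence every $v\colon\lambda\to\lambda$ is admissible, and so are its subquotients.

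(b) Identify weights with integers. A word of length at most $\ell$ with base $\nu$ is a summand of a sum of objects $\F^{(a)}\E^{(a)}\one_\nu\la k\ra$ with $2a\le\ell$ and $k=O(|\nu|+1)$. Apply \eqref{eq_ray} with $b=a+s$ and $\lambda=0,1,\dots,2b-1$. It shows that $X(\F^{(a)}\E^{(a)}\one_\nu)$ lies in degrees $\ge s\nu-C$ for all $\nu\ge2b$. A set $\lambda+Q^+$ contains only finitely many other weights, and $s$ is arbitrary. So Lemma~\ref{lem_crit} applies.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm_main}
The functor $M$ is an equivalence from admissible central modules over $\UcatD$ to graded $\g[t]$-modules of superlinear growth.
\end{thm}

\begin{proof}
By Lemma~\ref{lem_growth} the functor takes values in the stated category.

Let $X$ be admissible. We first check that $M(XJ_N)=M(X)K_N$. As in the proof of \eqref{eq_approx},
\[
 M(X)K_N\subset M(XJ_N)\subset M(X)K_N+M(XJ_{N'})\qquad\text{for all }N'.
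\]
The last term vanishes in any given weight and degree once $N'$ is large, so equality holds. Thus $M(X/XJ_N)=M(X)/M(X)K_N$.

Let $Y$ be admissible too. In the graded sense, $Y$ is the inverse limit of the $Y/YJ_N$, and $M(Y)$ is the inverse limit of the $M(Y)/M(Y)K_N$. Theorem~\ref{thm_level} gives
\begin{align*}
 \mathrm{Hom}(X,Y)&=\varprojlim\mathrm{Hom}(X/XJ_N,\,Y/YJ_N)\\
 &=\varprojlim\mathrm{Hom}\big(M(X)/M(X)K_N,\,M(Y)/M(Y)K_N\big)\\
 &=\mathrm{Hom}(M(X),M(Y)).
\end{align*}
So $M$ is fully faithful.

Now let $R$ be a graded $\g[t]$-module of superlinear growth. By Theorem~\ref{thm_level} there are central modules $X^N$ of level $N$ with $M(X^N)=R/RK_N$, and surjections $X^{N+1}\to X^N$ that induce the quotient maps. The kernel of $X^{N+1}\to X^N$ has level $N+1$ and corresponds to $RK_N/RK_{N+1}$. On a word $u$ of length $\ell$ it therefore lies in degrees at least
\[
 \delta(N)-C_\ell(N+2),
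\]
and this tends to infinity by \eqref{eq_delta}. So the system $X^N(u)$ stabilizes in each degree and is uniformly bounded below.

Let $X$ be its degreewise limit. It is a central module by Lemma~\ref{lem_tube}, it is bounded below, and $M(X)=R$. Finally, $XJ_N$ lies in the kernel of $X\to X^N$. For given $u$ and $d$ this kernel is zero in $X(u)_d$ when $N$ is large. So $X$ is admissible.
\end{proof}

\begin{cor}
Up to isomorphism and shift, the simple admissible central modules correspond to the modules $V(\Lambda)$ on which $t\g[t]$ acts by zero.
\end{cor}

\begin{proof}
The elements of degree $>d$ in a graded $\g[t]$-module form a submodule, so a simple module lies in a single degree.
\end{proof}

\section{Applications}

\subsection{Central complexes}
Let $K^b(\UcatD)$ be the 2-category of bounded complexes up to homotopy. A \emph{central complex} is a family $X=(X_\lambda)$, with $X_\lambda\in K^b(\UcatD(\lambda,\lambda))$, together with isomorphisms $c^X_B\colon BX_\lambda\to X_\mu B$ for all complexes $B\colon\lambda\to\mu$. These are natural and multiplicative in $B$. We require them to be the usual Koszul flip when $B$ is $\one_\lambda\la k\ra[j]$. The Casimir complex is an example \cite[Theorem 1.1]{BKL}.

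Regard $X$ as a complex of modules. Composition with a 1-morphism is exact, so each cohomology module $H^j(X)$ is central. It is admissible by Proposition~\ref{prop_adm}(a). By Theorem~\ref{thm_main} it is determined by the $\g[t]$-module
\[
 M^j(X):=M(H^j(X))=\bigoplus_\lambda H^j\big(\HOM(\one_\lambda,X_\lambda)\big)\big\la\lfloor|\lambda|^2\rfloor\big\ra .
\]

The Grothendieck ring of $\UcatD$ is the integral idempotented quantum group \cite{KL,Web}, with $q=\la1\ra$. The class of $X$ is central, so it acts on the irreducible module $V_q(\Lambda)$ by a scalar $z_X(\Lambda)$. Put $L=M(\one)$, and write $[\,\cdot:V(\Lambda)]_q$ for the graded multiplicity of $V(\Lambda)$.

\begin{cor}\label{cor_class}
(a) A morphism of central complexes is a homotopy equivalence if and only if it induces isomorphisms on all $M^j$.

(b) For every dominant weight $\Lambda$,
\[
 z_X(\Lambda)=\frac{\sum_j(-1)^j\,[M^j(X):V(\Lambda)]_q}{[L:V(\Lambda)]_q}.
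\]
\end{cor}

\begin{proof}
(a) By Theorem~\ref{thm_main} the condition says that the morphism is a quasi-isomorphism. The complexes are bounded and consist of projective modules.

(b) The lowest degree of $L_\mu$ is $\lfloor|\mu|^2\rfloor$. So $V(\Lambda)$ occurs in $L$ in degree $\lfloor|\Lambda|^2\rfloor$ and not below, and the denominator is non-zero. We claim that for every word $u\colon\lambda\to\lambda$
\begin{equation}\label{eq_planch}
 \dim_q\one(u)=\sum_\Lambda[L:V(\Lambda)]_q\,\operatorname{tr}(u\mid V_q(\Lambda)).
\end{equation}
First replace $\one$ by $\one/\one J_N$ and $L$ by $L/LK_N$. Both sides are then invariant under rotation, respect (U2), agree on identity 1-morphisms, and vanish when the base has norm $>N$. The reduction in Lemma~\ref{lem_eval}(a) shows that they are equal. It also shows that the exponents of $q$ in $\operatorname{tr}(u\mid V_q(\Lambda))$ are $O(|\Lambda|+1)$. We may therefore let $N\to\infty$, which proves \eqref{eq_planch}.

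We have $\HOM(\one_\lambda,u)\cong\HOM(u^*,\one_\lambda)$. The words $u$ and $u^*$ have the same trace on $V_q(\Lambda)$, because they are adjoint for its contravariant form. So the right side of \eqref{eq_planch} equals $q^{\lfloor|\lambda|^2\rfloor}\dim_q\HOM(\one_\lambda,u)$. This identity is linear in the class of $u$, so it holds for the class of $X_\lambda$:
\[
 \sum_j(-1)^j\dim_qM^j(X)_\lambda=\sum_\Lambda z_X(\Lambda)\,[L:V(\Lambda)]_q\,\dim V(\Lambda)_\lambda .
\]
Taking for $\lambda$ the smallest dominant weight in each coset of $Q$ shows that finitely many $\Lambda$ contribute to each power of $q$. Linear independence of characters gives the result.
\end{proof}

\subsection{Symmetry and unipotence}
The Dehn twist of the annulus is $\theta_u=\sigma_{u,\one}=[u,\id]\in\T(u,u)$. It commutes with all morphisms of $\T$. Indeed, for $[w,f]\colon u\to v$, relation \eqref{eq_coend} gives
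\[
 \theta_v\circ[w,f]=[vw,vf]=[wu,fu]=[w,f]\circ\theta_u .
\]

\begin{lem}\label{lem_twist}
The Dehn twist acts as the identity on every admissible central module.
\end{lem}

\begin{proof}
We have $\theta_{\one_\nu}=\id$. By naturality and Lemma~\ref{lem_eval}(a), $\theta_u-\id\in J_N$ for all $N$. So $x\cdot\theta_u-x\in\bigcap_NXJ_N=0$.
\end{proof}

Evaluating $c^X_{a^*}$ on the identity 1-morphism, \eqref{eq_cyc} says that
\begin{equation}\label{eq_twist}
 c^X_{a^*}\circ(a^*x)\circ\cp=\big((x\cdot\theta_a)\,a^*\big)\circ\cp\qquad\text{for }x\in X(a).
\end{equation}

\begin{thm}\label{thm_sym}
Let $X$ and $Y$ be central modules such that $X$, $Y$ and $YX$ are admissible. Then $\beta^2=\id$ on $YX$. In particular, the central modules with finitely generated components form a symmetric monoidal category.
\end{thm}

\begin{proof}
By duality, $(YX)(\one_\lambda)$ is spanned by the elements
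\[
 \la y,x\ra=(yx)\circ\cp\colon\one_\lambda\to a^*a\to YX,\qquad y\in Y(a^*),\ x\in X(a).
\]
Naturality of $c^X$ in $y$ and \eqref{eq_twist} give $c^X_Y\circ\la y,x\ra=\la x\cdot\theta,y\ra$. Hence
\[
 \beta^2\circ\la y,x\ra=\la y\cdot\theta,x\cdot\theta\ra=\la y,x\ra
\]
by Lemma~\ref{lem_twist}. So $M(\beta^2)=\id$, and $\beta^2=\id$ by Theorem~\ref{thm_main}. A composite of finitely generated modules is finitely generated, so the last claim follows from Proposition~\ref{prop_adm}(a).
\end{proof}

\begin{thm}\label{thm_unip}
For all central complexes $X$ and $Y$ and every weight $\lambda$, the endomorphism $\beta^2-\id$ of $Y_\lambda X_\lambda$ is nilpotent in $K^b(\UcatD)$.
\end{thm}

\begin{proof}
By (U1) the monoidal category $K^b(\UcatD(\lambda,\lambda))$ is pivotal, with the usual signs. The complexes $X_\lambda$ and $Y_\lambda$ lie in its center, and we omit $\lambda$ from the notation. Define $\Theta_X\colon X\to X$ by
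\[
 c^X_{X^*}\circ\cp=(\Theta_X\,X^*)\circ\cp .
\]
The center is a braided pivotal category, and $\Theta^{-1}$ is one of its standard twists; see \cite{HPT}. Thus $\Theta$ is a natural automorphism of the identity functor of the center, and
\[
 \beta^2=\Theta_{YX}^{-1}\circ(\Theta_YX)\circ(Y\Theta_X).
\]
The three factors commute. It suffices to show that $\Theta_X$ is unipotent for every central complex $X$.

Let $x\colon a\to X[j]$, where $a$ is a word. Naturality of $c^X$ for the mate of $x$, together with \eqref{eq_twist}, gives $\Theta_X[j]\circ x=x\cdot\theta_a$ in $H^j(X)(a)$. By Lemma~\ref{lem_twist}, $\Theta_X-\id$ is zero on cohomology. If a complex of projective modules lies in $n$ consecutive degrees, then a composite of $n$ of its endomorphisms that are zero on cohomology is null-homotopic \cite{Kel}. So $\Theta_X-\id$ is nilpotent.
\end{proof}

\subsection{A non-trivial braiding}
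We now show that the nilpotent part can be non-zero. The construction uses the derivation that sends a dot to a scalar, studied by Elias and Qi \cite{EQ}. It is modelled on the braidings defined by Atiyah classes in Rozansky--Witten theory \cite{RW}.

For adjacent $i$ and $j$ the KLR polynomial is $t_{ij}y_i+t_{ji}y_j$, where $y_i$ is the dot on $\E_i$. The Dynkin diagram is a tree, so we can choose scalars $r_i\ne0$ with $t_{ij}r_i+t_{ji}r_j=0$ on each edge.

\begin{lem}
There is a linear operator $\partial$ of degree $-2$ on the 2-morphisms of $\UcatD$ that satisfies the Leibniz rule for both compositions and sends the dots on $\E_i$ and $\F_i$ to $r_i\,\id$.
\end{lem}

\begin{proof}
By \cite{Bru}, the 2-morphisms between words are generated by upward dots, upward crossings, and one cup and one cap for each $i$ and $\lambda$. They are subject to the KLR relations, the zigzag relations, and the invertibility of certain matrices of 2-morphisms. Over $\C[\eta]/(\eta^2)$, send $y_i$ to $y_i+r_i\eta$ and fix the other generators. This preserves the KLR and zigzag relations. It preserves invertibility because it is the identity modulo $\eta$. We obtain a 2-functor $f\mapsto f+\eta\,\partial f$. The downward dot is the mate of the upward dot for the fixed cup and cap, so it has the same derivative. For a 2-morphism $f=e'\circ f\circ e$ between images of idempotents, use $e'\circ\partial f\circ e$. Both Leibniz rules persist.
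\end{proof}

For a complex $(B,d)$ put $\xi_B=\partial d$. It has cohomological degree $1$ and internal degree $-2$. Differentiating $d^2=0$ shows that $\xi_B$ is closed. Differentiating $d\circ f=f\circ d$ shows that $\xi$ commutes with chain maps up to homotopy. The horizontal Leibniz rule gives
\begin{equation}\label{eq_xi}
 \xi_{BB'}=\xi_BB'+B\xi_{B'},
\end{equation}
with Koszul signs understood.

Let $\varepsilon$ have cohomological degree $-1$ and internal degree $2$. Consider the complex with zero differential
\[
 D=\C[\varepsilon]/(\varepsilon^2)\otimes\one=\one\oplus\one\la2\ra[1].
\]
Let $c^D_B\colon BD\to DB$ be the flip followed by $\id+\varepsilon\xi_B$. This is an invertible chain map, and it is natural in the homotopy category. It is multiplicative by \eqref{eq_xi} and $\varepsilon^2=0$. So $D$ is a central complex.

The same formula makes $D$ central in the homotopy 2-category $K^-$ of bounded above complexes of arbitrary direct sums of 1-morphisms. Recall that $K^-$ is the bounded above derived category of modules. Since composition with a 1-morphism is exact, a projective resolution of a central module is central in $K^-$.

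\begin{thm}\label{thm_nontrivial}
(a) For $\g=\slt$, the double braiding of $D$ with the Casimir complex has infinite order. In particular, the Drinfeld center of $K^b(\UcatD)$ is not symmetric.

(b) For any $\g$ of type ADE, let $Y$ be the simple central module with $M(Y)=V(\Lambda)$, where $\Lambda\ne0$. The double braiding in $K^-$ of $D$ with a projective resolution of $Y$ has infinite order.
\end{thm}

\begin{proof}
Let $B$ be central. Since $D$ is a sum of shifts of $\one$, the map $c^B_D$ is the flip. Hence
\[
 \beta^{2n}=\id+n\,\varepsilon\xi_B\qquad\text{on }BD .
\]
In each case it remains to show that $\xi_B$ is not of the form $d\circ h-h\circ d$.

(a) In weight $0$ the Casimir complex is \cite{BKL,BL}
\[
 \F\E\one_0\la2\ra\oplus\one_0\la1\ra\longrightarrow\F\E\one_0\oplus\F\E\one_0\longrightarrow\F\E\one_0\la-2\ra\oplus\one_0\la-1\ra .
\]
Up to sign, each entry of its differential is a dot, a cup or a cap. As 2-morphisms between unshifted words, these have positive degree. The spaces of 2-morphisms among $\one_0$ and $\F\E\one_0$ are non-negatively graded \cite{Lau}. So every entry of $d\circ h-h\circ d$ is zero or has positive degree. But the entries of $\xi_B$ from $\F\E\one_0\la2\ra$ to $\F\E\one_0$ are derivatives of dots, hence non-zero multiples of the identity.

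(b) Let $B$ be the resolution, and suppose $\xi_B=d\circ h-h\circ d$. Choose $i$ with $\Lambda_i>0$. Let $u=\E_i\F_i\one_\Lambda$, and let $y$ be the dot on its letter $\E_i$. On the complex $\HOM(u,B)$ define $\nabla x=\partial x+h\circ x$. Then
\[
 \nabla(d\circ x)=d\circ\nabla x,\qquad\nabla(x\circ y)=(\nabla x)\circ y+r_i\,x .
\]
So $\nabla$ acts on $Y(u)$, and its commutator with the action of $y$ is $r_i\,\id$. The space $Y(u)$ is finite-dimensional by Lemma~\ref{lem_eval}(a). It is non-zero, because a shift of $\one_\Lambda$ is a summand of $u$. Taking traces gives $r_i\dim Y(u)=0$, a contradiction.
\end{proof}

\end{document}
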